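\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P_N}
\newcommand{\EE}{\mathbb E_N}
\newcommand{\cA}{\mathcal A_N}
\newcommand{\cP}{\mathcal P_N}
\newcommand{\cK}{\mathcal K_N}
\newcommand{\cC}{\mathcal C}
\newcommand{\St}{\mathsf S}
\newcommand{\pf}{\noindent{\it Proof:} }
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cof}{cof}

\title{\bf Patterns of large forces in rigid periodic packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the force network ensemble of a rigid periodic packing in $\R^d$,
$d\ge2$. We first show, for every such packing and every pattern of large forces,
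that the logarithmic cost of the pattern is, up to constants, the least number of
contacts whose forces must be changed to create it. Next, by a maximum principle,
we show that the volumes of the reciprocal cells have jointly exponential tails.
Finally we compute the tail exponent of the force distribution for every such
packing in the plane. In the absence of straight lines of contacts it is
determined by a polygon in the hyperbolic plane. For the maple leaf packing of
equal discs it is $1+\log_2(8+3\sqrt7)$.
\end{abstract}

\section{Introduction}
The contact forces in a static pile of grains are very uneven, and the frequency of
the large ones has been debated since the 1990s. The scalar model of \cite{Co}
predicts an exponential tail. The force network ensemble of \cite{SVHS} keeps the
full vector balance: one freezes the packing, prescribes the total stress, and
gives equal weight to all systems of repulsive forces that balance on every grain.
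Simulations of this ensemble \cite{EEHSV} suggested a tail $\exp(-ct^\beta)$, with
$\beta=2.0\pm0.1$ for $d=2$ and $\beta=1.7\pm0.1$ for $d=3$, and with little
dependence on the packing. An entropy calculation that neglects correlations
\cite{TEV} attributes the value $2$ to the conservation of the area of the
Maxwell--Cremona tiling. Its conjectural extension gives $\beta=d/(d-1)$, see
\cite{TV} and the review \cite{Rev}.

On the triangular lattice the ensemble coincides with the random concave functions
with periodic Hessian of \cite{Na}, and is closely related to random hives
\cite{NS,Hive}. These works are mainly concerned with the macroscopic shape and the
surface tension. For an individual force, log-concavity alone gives only an
exponential bound.

The purpose of this paper is to determine the probability of large forces on an
arbitrary rigid periodic packing, at any number of contacts simultaneously and
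uniformly in the size of the system. In the plane this leads to a formula for
$\beta$, which depends on the packing but not on the imposed stress.

Here is the model. Let $G=(V,E)$ be a graph with $V\subset\R^d$, $d\ge2$, invariant
under a lattice $\Gamma$ of full rank, with finitely many orbits of vertices and
edges. The vertices are the centers of the grains and the edges are the contacts.
An edge $e=xy$ has length $\ell_e$, midpoint $x_e$ and direction
$n_{xy}=(y-x)/\ell_e$, also written $n_e$ when the sign is irrelevant. For a
\emph{force field} $f:E\to\R$ and a \emph{motion} $u:V\to\R^d$, put
\[
(Af)(x)=-\sum_{y\sim x}f_{xy}n_{xy},\qquad (A^*u)_{xy}=(u(y)-u(x))\cdot n_{xy}.
\]
These operators are adjoint. We call $f$ a \emph{self-stress} if $Af=0$. The word
\emph{periodic} on its own means $\Gamma$-periodic. We always assume:
\begin{enumerate}
\item[(A1)] $G$ is infinitesimally rigid: if $A^*u=0$, then $u$ is a \emph{rigid
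motion}, that is, $u(x)=Wx+w$ with $W$ antisymmetric.
\item[(A2)] There is a periodic self-stress $f^\circ$ with $f^\circ_e>0$ for all $e$.
\end{enumerate}
The triangular lattice and the cubic and hexagonal close packings are examples.
Fix $f^\circ$, and let $V_N=V/N\Gamma$, $E_N=E/N\Gamma$. Let $\cA$ be the affine
space of $N\Gamma$-periodic self-stresses whose \emph{total stress}
$\sum_{e\in E_N}f_e\ell_e\,n_e\otimes n_e$ equals that of $f^\circ$. The set
$\cP=\{f\in\cA:f\ge0\}$ is a bounded polytope, because $\sum f_e\ell_e$ is fixed.
The \emph{force network ensemble} $\PP$ is the uniform measure on $\cP$.

For $g:E_N\to[0,\infty)$ define, with $\min\emptyset=\infty$,
\[
\cK(g)=\min\big\{\,\#\{e\in E_N:f_e\ne f^\circ_e\}\ :\ f\in\cP,\ f\ge g\,\big\}.
\]
Our first result says that this deterministic quantity governs the ensemble.

\begin{theorem}\label{main}
There are constants $c,C>0$ such that for all large $N$ and all
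$g:E_N\to\{0\}\cup[1,\infty)$,
\[
\exp\big(-C\,\cK(Cg)\big)\le\PP\{f\ge g\}\le\exp\big(-c\,\cK(cg)\big).
\]
\end{theorem}

If the contacts at $x$ that carry a positive force span $\R^d$, Minkowski's theorem
\cite{Sch} gives a convex polytope, unique up to translation, with outer normals
$n_{xy}$ and facet areas $f_{xy}$. Let $a_x$ be its volume, and let $a_x=0$ if these
contacts do not span. The calculation in \cite{TEV,TV} gives each $a_x$ an
independent exponential weight. As an upper bound, this picture is correct.

\begin{theorem}\label{cells}
For all large $N$ the following hold.
\begin{enumerate}
\item[(i)] For every $S\subset V_N$ and all positive numbers $t_x$,
\[
\PP\{a_x\ge t_x\text{ for all }x\in S\}\le C^{|S|}\exp\Big(-c\sum_{x\in S}t_x\Big).
\]
\item[(ii)] $\PP\{f_e\ge t\}\le C\exp(-ct^{d/(d-1)})$ for all $e$ and $t>0$.
\end{enumerate}
\end{theorem}

For a periodic self-stress $g$ let
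$\St(g)=\sum_{e\in E/\Gamma}g_e\ell_e\,n_e\otimes n_e$, and let
\[
\cC=\{\St(g): g\text{ is a nonnegative periodic self-stress}\}.
\]
This is a polyhedral cone. It has nonempty interior by (A2), because $\St$ is onto
the symmetric matrices (Section \ref{SeLoc}). A \emph{line of contacts} is a
straight bi-infinite path in $G$ that is invariant under a nonzero element of
$\Gamma$.

Suppose that $d=2$ and that there is no line of contacts. Then every nonzero element
of $\cC$ is positive definite: otherwise all edges in the support of some $g$ are
parallel, and following them until an orbit repeats produces a line. Positive
definite matrices modulo scalars form the Klein model of the hyperbolic plane. The
distance from $S$ to $S'$ is half the logarithm of the ratio of the larger to the
smaller eigenvalue of $S^{-1}S'$. Thus $\cC$ is a compact convex hyperbolic
polygon. Let $s_1,\dots,s_m$ be its side lengths in cyclic order, and let $\alpha_i$
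be the exterior angle at the end of side $i$. Call $\mu\ge0$ \emph{admissible} if
\begin{equation}\label{rec}
\psi_{i+1}=\Theta_i(\psi_i):=\alpha_i+2\arctan\big(e^{-\mu s_i}\tan(\psi_i/2)\big),
\qquad i\in\Z/m\Z,
\end{equation}
has a solution with all $\psi_i\in(0,\pi)$. Let $\mu_*$ be the infimum of the
admissible numbers.

\begin{theorem}\label{plane}
Let $d=2$.
\begin{enumerate}
\item[(i)] Suppose that $G$ has a line of contacts, and fix one. For any $L$
consecutive edges on it, with $1\le L\le cN$ and $C\le t\le cN$,
\[
e^{-Ct(t+L)}\le\PP\{f_e\ge t\text{ on all these edges}\}\le e^{-ct(t+L)}.
\]
\item[(ii)] Suppose that $G$ has no line of contacts. Then $\beta:=1+\mu_*$ lies in
$(2,\infty)$, and for every edge $e$ and every $\epsilon>0$,
\[
\exp(-t^{\beta+\epsilon})\le\PP\{f_e\ge t\}\le\exp(-t^{\beta-\epsilon})
\]
whenever $t\ge t_0(\epsilon)$ and $t^{\beta+\epsilon}\le N^2$.
\end{enumerate}
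\end{theorem}

In view of Theorem \ref{cells}(ii), the force at a uniformly chosen contact of a
planar network therefore has a Gaussian tail exactly when there is a line of
contacts. For the maple leaf packing, which is the triangular packing with one disc
in seven removed, we find $\beta=1+\log_2(8+3\sqrt7)=4.99\ldots$.

The lower bound in Theorem \ref{main} comes from repairing the pockets where the
forces are small. The upper bound comes from the Brunn--Minkowski inequality and a
truncation of self-stresses. For Theorem \ref{cells} we note that the random walk
with conductances $f_e/\ell_e$ is a martingale. The discrete
Alexandrov--Bakelman--Pucci principle \cite{La,KT} bounds the invariant measure of a
balanced walk in $\ell^{d/(d-1)}$, and no uniform ellipticity is needed if the
measure is weighted by the geometric mean of the jump rates \cite{GZ}. We use a
localized form of this argument. Related inequalities for divergence-free tensors
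are due to Serre \cite{Se1,Se2}. The recursion \eqref{rec} is the monodromy of a
hyperbolic bicycle whose front wheel follows the polygon; see \cite{FLT} for this
classical system.

The paper is organized as follows. Section \ref{SeLoc} contains the deterministic
constructions. Sections \ref{SeLow} and \ref{SeUp} prove the two halves of Theorem
\ref{main}, Section \ref{SeMP} proves Theorem \ref{cells}, and Section
\ref{SePlane} treats the plane.

The letters $c,C$ stand for positive constants that may depend on $G$, $\Gamma$ and
$f^\circ$, but not on $N$. We write $B_r(e)$ for the set of edges with midpoint
within distance $r$ of $x_e$, $B_r$ for the same set about the origin, and
$f(F)=\sum_{e\in F}f_e$.

\section{Local constructions of self-stresses}\label{SeLoc}
Choose a basis $\gamma_1,\dots,\gamma_d$ of $\Gamma$ and identify $\Gamma$ with
$\Z^d$. Let $T_z$ be the translation by $z$, and put
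\[
\nabla_j=T_{\gamma_j}-1,\qquad\Delta_j=T_{\gamma_j}-2+T_{-\gamma_j},\qquad
q*f=\sum_{z\in\Gamma}q(z)T_zf .
\]
A \emph{load} is a function $V\to\R^d$, paired with motions. Testing against linear
motions shows that a finitely supported self-stress has total stress zero. So its
$N\Gamma$-periodization may be added to any element of $\cA$. We identify the two
when the support is small compared with $N$.

\begin{lemma}\label{dual}
Let $b$ be a finitely supported load.
\begin{enumerate}
\item[(i)] If $b$ annihilates the rigid motions, then $b=Af$ with $f$ finitely
supported.
\item[(ii)] If $b$ annihilates the linear motions and the periodic motions, then
$b=\sum_iA\nabla_if_i$ with $f_i$ finitely supported.
\end{enumerate}
\end{lemma}
\pf The motions form the algebraic dual of the finitely supported loads, and a
subspace is determined by its annihilator. So (i) is (A1). For (ii) we must show
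that $u$ is linear plus periodic whenever $A^*u$ is periodic. By (A1),
$u(x+\gamma_j)-u(x)=W_jx+w_j$ with $W_j$ antisymmetric. Second differences commute,
so $W_j\gamma_k=W_k\gamma_j$. Hence $\gamma_i\cdot W_j\gamma_k$ is symmetric in
$j,k$ and antisymmetric in $i,k$, and therefore zero. Thus $u(x)-Mx$ is periodic,
where $M\gamma_j=w_j$. \qed

\begin{lemma}\label{loc}
Let $F$ be a self-stress, $\chi\in C^2(\R^d)$ and $1\le j\le d$. There is a
self-stress $h$ with
\[
|h_e-\chi(x_e)(\Delta_jF)_e|\le
C\Big(\|D\chi\|_e\max_i\|\nabla_iF\|_e+\|D^2\chi\|_e\|F\|_e\Big),
\]
where $\|\cdot\|_e$ is the supremum within distance $C$ of $x_e$. If $\chi$ and $F$
are $N\Gamma$-periodic, then so is $h$, and its total stress is zero.
\end{lemma}
\pf Apply Lemma \ref{dual}(ii) to $\Delta_j$ of finitely many point loads, and
translate. This gives linear maps $R_i$ from loads to force fields, of finite range
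and commuting with translations, with $\Delta_j=\sum_iAR_i\nabla_i$. Let
$(\chi F)_e=\chi(x_e)F_e$, $b=A(\chi F)$ and
\[
h=\Delta_j(\chi F)-\sum_iR_i\nabla_ib .
\]
Then $Ah=0$. Since $AF=0$, we have
$b(x)=-\sum_{y\sim x}(\chi(x_{xy})-\chi(x))F_{xy}n_{xy}$. The product rule now
bounds both $\nabla_ib$ and $\Delta_j(\chi F)-\chi\Delta_jF$ as required. In the
periodic case $h$ is a sum of differences $\nabla_i$ of $N\Gamma$-periodic fields,
so its total stress vanishes. \qed

\medskip
For $k\ge0$ let $\eta_k(z)=\prod_j4^{-k}(2^k-|z_j|)^+$ and $f^{(k)}=\eta_k*f$. The
$\eta_k$ are probability kernels, and $f^{(0)}=f$. A finitely supported even
function on $\Z$ with sum zero is the second difference of a finitely supported
function. Changing one factor at a time, we get
$\eta_{k+1}-\eta_k=\sum_j\Delta_jq_j$, where $q_j$ is supported in
$|z|_\infty\le2^{k+1}$, $|q_j|\le C2^{k(2-d)}$ and $|\nabla_iq_j|\le C2^{k(1-d)}$.
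For a self-stress $f\ge0$, apply Lemma \ref{loc} to $F=q_j*f$ and sum over $j$. This
gives a self-stress $h$ with
\begin{multline}\label{smooth}
\big|h_e-\chi(x_e)(f^{(k+1)}-f^{(k)})_e\big|\\
\le C\big(2^k\|D\chi\|_e+4^k\|D^2\chi\|_e\big)\,2^{-kd}f(B_{C2^k}(e)).
\end{multline}

The next lemma is a discrete relative of the Lipschitz truncation of \cite{AF}. A
version for divergence-free symmetric fields in $\R^3$ is in \cite{BGS}.

\begin{lemma}\label{trunc}
For $f\in\cP$ and $K\ge1$ there is $f'\in\cA$ with $|f'|\le CK$ and
\[
\#\{e\in E_N:f'_e\ne f_e\}\le C\sum_{e\in E_N}(f_e-K)^+ .
\]
\end{lemma}
\pf Let $Z$ be the set of edges $e$ such that the average of $f$ over $B_r(e)$ is at
most $2K$ for every $r$. The Hardy--Littlewood inequality for $(f-K)^+$ gives
$|E_N\setminus Z|\le C\sum(f_e-K)^+$. If $Z=\emptyset$, take $f'=f^\circ$.

Otherwise let $D(x)$ be the distance from $x$ to the midpoints of $Z$, and let $C_1$
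be large. Choose $N\Gamma$-periodic functions $\chi_k:\R^d\to[0,1]$ that vanish on
$\{D\le C_12^k\}$, equal $1$ on $\{D\ge C_12^{k+1}\}$, and have first and second
derivatives $O(2^{-k})$ and $O(4^{-k})$. Only finitely many are nonzero. Let $h_k$ be
given by \eqref{smooth} for $\chi_k$, and put $f'=f+\sum_{k\ge0}h_k$. Then
$f'\in\cA$, and $f'=f$ on $Z$. Up to the errors in \eqref{smooth}, $f'$ is the
convex combination
\[
(1-\chi_0)f+\sum_{k\ge1}(\chi_{k-1}-\chi_k)f^{(k)} .
\]
The $k$-th term or the $k$-th error occurs at $e$ only if $D(x_e)\le C2^k$. In that
case $f(B_{C2^k}(e))\le CK2^{kd}$, by the definition of $Z$. At each edge only
boundedly many errors are nonzero. Hence $|f'|\le CK$. \qed

\medskip
We also need self-stresses that imitate a smooth stress field. In the rest of this
section, components refer to the basis $(\gamma_j)$. Fix a vertex $o$. For a
symmetric tensor $S$ let $b_S=\sum_{i,j}S^{ij}\nabla_j(\gamma_i\delta_o)$. This load
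annihilates periodic motions, and its pairing with $x\mapsto Mx$ is $M:S$. By Lemma
\ref{dual}(i), $b_S=Ak_S$, with $k_S$ finitely supported and linear in $S$. Then
$g_S:=1*k_S$ is a periodic self-stress with $\St(g_S)=S$.

Call a tensor field $\sigma$ on $\R^d$ \emph{exact} if
$\sigma^{ij}=\sum_{k,l}\partial_k\partial_l\Psi^{ijkl}$, where $\Psi$ is smooth,
compactly supported, and $\Psi^{ijkl}=\Psi^{jilk}=-\Psi^{ilkj}$. For $d=2$, the field
$\cof D^2\Phi$ is exact for every $\Phi\in C_c^\infty$.

\begin{lemma}\label{disc}
Let $x\mapsto g(x)$ be a smooth, compactly supported map from $\R^d$ to the periodic
self-stresses, such that $\St(g(x))$ is exact with potential $\Psi$. As
$\rho\to\infty$ there are self-stresses $h$, supported within distance $C$ of
$\rho(\supp g\cup\supp\Psi)$, with $h_e=g(x_e/\rho)_e+O(1/\rho)$ uniformly in $e$.
\end{lemma}
\pf For a periodic self-stress $g$, let $\hat g$ be its restriction to a set of
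representatives of $E/\Gamma$. The load $A\hat g-b_{\St(g)}$ satisfies the
hypothesis of Lemma \ref{dual}(ii). With the $f_i$ given there,
$m_g=\hat g-k_{\St(g)}-\sum_i\nabla_if_i$ is a finitely supported self-stress, which
we may take linear in $g$. It satisfies $1*(k_{\St(g)}+m_g)=g$.

On $\Z^d$ put $\tau^{ij}=\sum_{k,l}\nabla_k\nabla_l[\rho^2\Psi^{ijkl}(\cdot/\rho)]$.
Then $\tau$ is symmetric, $\sum_j\nabla_j\tau^{ij}=0$, and
$\tau(z)=\St(g(z/\rho))+O(1/\rho)$. The field
$h=\sum_zT_z(k_{\tau(z)}+m_{g(z/\rho)})$ has the required values, and
\[
Ah=\sum_zT_zb_{\tau(z)}=\sum_{i,j}(\nabla_j\tau^{ij})*(\gamma_i\delta_o)=0 .
\]
\qed

\medskip
Every periodic self-stress $g$ can be cut off in this way. Let $S=\St(g)$, and let
$\chi$ be smooth, with $\chi=1$ for $|x|\le1$ and $\chi=0$ for $|x|\ge2$. The
potential
\[
\Psi^{ijkl}=\frac{\chi(x)}{d(d-1)}
\big(S^{ij}x_kx_l+S^{kl}x_ix_j-S^{il}x_kx_j-S^{kj}x_ix_l\big)
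\]
gives an exact field $\sigma$ equal to $S$ for $|x|\le1$. So Lemma \ref{disc} applies to
\begin{equation}\label{cut}
\tilde g(x)=\chi(x)g+g_{\sigma(x)-\chi(x)S},
\end{equation}
which equals $g$ for $|x|\le1$ and vanishes for $|x|\ge2$.

\section{Small forces and the lower bound in Theorem \ref{main}}\label{SeLow}
Linear images of $\PP$ are log-concave. By translation invariance $\EE f_e\le C$,
and so $\PP\{f_e>t\}\le Ce^{-ct}$. We also use the following fact
\cite[Proposition I.2]{BM}: a log-concave density on $\R^m$ with differential
entropy $\mathsf h$ is bounded by $e^{m-\mathsf h}$.

\begin{lemma}\label{dens}
There is an integer $L$ such that for every $e$ and $1\le k\le N/L$, the vector
$(f_{e+Lz})$, $z\in\{0,\dots,k-1\}^d$, has a density bounded by $C^{k^d}$.
\end{lemma}
\pf By \eqref{cut} with $g=f^\circ$, there is a finitely supported self-stress $m$
with $m_e=1$. Take $L$ so large that $m$ and $T_zm$ have disjoint supports when
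$|z|_\infty\ge L$, and take $s_0>0$ with $s_0|m|\le f^\circ/2$. Let
$Z=\{0,\dots,k\lfloor N/Lk\rfloor-1\}^d$, so that $|Z|\ge cN^d$, and let
$X(f)=(f_{e+Lz})_{z\in Z}$. For $s\in[0,s_0]^Z$, the map
\[
f\mapsto\tfrac12(f+f^\circ)+\sum_{z\in Z}s_zT_{Lz}m
\]
sends $\cP$ into itself with Jacobian at least $2^{-|E_N|}$. Thus, for a Borel set
$Y\subset\R^Z$,
\[
2^{-|E_N|}\,\PP\{X\in Y\}\le\PP\{X\in\tfrac12(Y+X(f^\circ))+s\}.
\]
The integral of the right side over $s$ is at most $\vol Y$. So $X$ has density at
most $C^{|Z|}$, and entropy at least $-C|Z|$. It splits into blocks, each with the
law of the vector in the statement. By subadditivity, that vector has entropy at
least $-Ck^d$, and the quoted fact applies. \qed

\medskip
Let $J=\lfloor\frac14\log_2r\rfloor$. Call $(e,r)$ \emph{good} if there is a
self-stress $h$ supported in $B_{5r}(e)$ such that
\[
f+h\ge0\ \text{ everywhere},\qquad f+h=f^{(J)}\ge\delta\ \text{ on }B_r(e).
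\]

\begin{lemma}\label{good}
There are $\delta>0$ and $r_0\ge100$ such that for $r_0\le r\le\sqrt N$, the pair
$(e,r)$ is good with probability at least $1-Cr^{-2d-2}$.
\end{lemma}
\pf Put $a=3d+2$ and consider the event
\begin{equation}\label{ev}
r^{-a}\le f\le r^{1/4}\quad\text{and}\quad f^{(J)}\ge\delta\qquad\text{on }B_{6r}(e).
\end{equation}
If $f^{(J)}_{e'}<\delta$, then a block as in Lemma \ref{dens}, with $m\ge c2^{Jd}$
entries, has sum at most $C\delta m$. This has probability at most
$(C\delta m)^m/m!\le2^{-m}$ when $\delta$ is small. Lemma \ref{dens} with $k=1$ gives
$\PP\{f_{e'}<r^{-a}\}\le Cr^{-a}$. Hence \eqref{ev} fails with probability at most
$Cr^{d-a}$.

Assume \eqref{ev}. Let $\zeta$ be a smooth cutoff on scale $r$, equal to $1$ within
distance $2r$ of $x_e$ and to $0$ beyond $4r$. Let $\chi=\zeta^M$ with $M=4a+4$.
Summing \eqref{smooth} over $k<J$ gives a self-stress $h$ supported in $B_{5r}(e)$,
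equal to $f^{(J)}-f$ on $B_r(e)$, such that
\[
|h-\chi(f^{(J)}-f)|\le Cr^{-1/2}(\zeta+1/r)^{M-2}\le\tfrac12\delta\chi+Cr^{-a-1}.
\]
The last step is Young's inequality. So on $B_{5r}(e)$, for large $r$,
\[
f+h\ge(1-\chi)r^{-a}+\tfrac12\delta\chi-Cr^{-a-1}>0 .
\]
\qed

\medskip
For $U\subset E_N$ let $\cP(f,U)$ be the set of elements of $\cP$ that agree with $f$
outside $U$. It is convex, of dimension at most $|U|$. Given the forces outside $U$,
the field $f$ is uniform on it.

\begin{proposition}\label{repair}
For every nonempty $O\subset E_N$ there is a deterministic set $U\supset O$, with
$|U|\le C|O|$, such that with probability at least $e^{-C|O|}$ some
$f^*\in\cP(f,U)$ satisfies $f^*\ge c$ on $O$.
\end{proposition}
\pf Let $R=\lfloor\sqrt N\rfloor$. Let $r(e)\le R+1$ be the least integer $r\ge r_0$
such that $(e,r')$ is good for all integers $r'\in[r,R]$. With distances measured
between midpoints on the torus, put
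\[
\rho(e)=\Big\lceil\max_{e'}\big(r(e')-\dist(e,e')/100\big)\Big\rceil\ge r(e).
\]
By Lemma \ref{good}, $\PP\{r(e)>r\}\le Cr^{-2d-1}$. A union bound gives
$\PP\{\rho(e)>r\}\le Cr^{-d-1}$, so $\EE\rho(e)^d\le C$. Also
$\PP\{\max_er(e)>R\}\le C/N$. Thus with probability at least $1/2$ we have
$\rho\le R$ and $\sum_{e\in O}\rho(e)^d\le C|O|$. On this event $\rho|_O$ takes at
most $2^{C|O|}$ values. We restrict to its most likely value, and put
$U=\bigcup_{e\in O}B_{5\rho(e)}(e)$.

Choose a maximal set $O'\subset O$ for which the Euclidean balls of radius
$\rho(e)/4$ about $x_e$ are disjoint. Since
$|\rho(e)-\rho(e')|\le1+\dist(e,e')/100$, the sets $B_{\rho(e)}(e)$, $e\in O'$,
cover $O$. For the same reason no edge lies in more than $C_1$ of the sets
$B_{5\rho(e)}(e)$, $e\in O'$. Let $h^e$ be the self-stress given by the good pair
$(e,\rho(e))$, and set $f^*=f+C_1^{-1}\sum_{e\in O'}h^e$. At each edge $f^*$ is a
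convex combination of $f$ and some of the fields $f+h^e$. So $f^*\ge0$, and
$f^*\ge\delta/C_1$ on $O$. \qed

\medskip
\noindent{\it Proof of the lower bound in Theorem \ref{main}:}
Let $g\ne0$, and let $f'$ attain the minimum in $\cK(C_2g)$, where
$C_2>\max f^\circ$. Then $O=\{f'\ne f^\circ\}$ contains $\supp g$. The event of
Proposition \ref{repair} depends only on the forces outside $U$. On this event, for
a small constant $c_1$, the field $f^{**}=f^*+c_1(f'-f^\circ)$ lies in $\cP(f,U)$ and
is at least $c_1f'$ on $O$. If $C_2\ge2/c_1$, then $f^{**}\ge2g$. Every point of
$\frac12(f^{**}+\cP(f,U))$ then dominates $g$, and this set occupies a fraction at
least $2^{-|U|}$ of $\cP(f,U)$. Hence $\PP\{f\ge g\}\ge e^{-C|O|}$. \qed

\section{An exponential moment and the upper bound in Theorem \ref{main}}\label{SeUp}
For $g\in\R^{E_N}$ let
\[
I(g)=-\log\big(\vol\{f\in\cA:f\ge g\}/\vol\cP\big).
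\]
By the Brunn--Minkowski inequality $I$ is convex. It is also nondecreasing,
translation invariant, and finite near $0$. Averaging a subgradient at $0$ over
translations, we obtain a periodic $\nu\ge0$, depending on $N$, such that
\begin{equation}\label{sub}
I(g)\ge\langle\nu,g\rangle\qquad\text{for all }g\in\R^{E_N}.
\end{equation}
In particular $\PP\{f\ge g\}\le e^{-\langle\nu,g\rangle}$ for $g\ge0$. For
$0\le\theta_e<1$, integrate this against the product of the measures
$\delta_0+\theta_e\nu_ee^{\theta_e\nu_eg_e}dg_e$ on $[0,\infty)$. The result is
\begin{equation}\label{prod}
\EE\exp\Big(\sum_e\theta_e\nu_ef_e\Big)\le\prod_e(1-\theta_e)^{-1}.
\end{equation}
Some of the $\nu_e$ may vanish. We now show that enough of them do not.

\begin{lemma}\label{active}
For large $N$, the support of every nonzero, nonnegative periodic self-stress
contains an edge with $\nu_e\ge c$.
\end{lemma}
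\pf There are finitely many possible supports, so we may fix the self-stress $g$,
and an edge $e$ with $g_e>0$. Since $\EE f^{(J)}_e=\EE f_e\le C$, there is $K$ with
$\PP\{f^{(J)}_e>K\}\le1/8$ for all $J$.

Take $\tilde g$ from \eqref{cut} and consider
$-\epsilon\sum_{i=0}^{n-1}\tilde g(2^{-i}x)$. At $x=0$ it equals $-\epsilon ng$. On
an edge outside $\supp g$, at most one term is nonzero for each $x$. Choose
$\epsilon$ small, then $n$ large, and apply Lemma \ref{disc}. We get a finitely
supported self-stress $H$ with
\[
H_e\le-K-1,\qquad H\ge-\delta\ \text{ outside }\supp g .
\]
Fix a large $r$ with $\supp H\subset B_r(e)$. Let $U=B_{5r}(e)$, and let
$b=\|H\|_\infty1_{B_r(e)\cap\supp g}$.

On $\cP(f,U)$ the force at $e$ is at most $Cf(U)$, because $\sum_U\ell_{e'}f_{e'}$ is
fixed. So for some constant $M$ the following three properties hold with probability
at least $1/2$: the pair $(e,r)$ is good, $f^{(J)}_e\le K$, and the force at $e$ is
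at most $M$ on $\cP(f,U)$. In that case $f^*=f+h+H$ satisfies $f^*\ge-b$ and
$f^*_e\le-1$. Put $\lambda=1/(M+2)$. The set $(1-\lambda)f^*+\lambda\cP(f,U)$
consists of fields that agree with $f$ outside $U$, are at least $-b$, and are
negative at $e$. By Fubini's theorem,
\[
\vol\{f\in\cA:f\ge-b\}\ge\big(1+\tfrac12\lambda^{|U|}\big)\vol\cP .
\]
Now \eqref{sub} gives $\langle\nu,b\rangle\ge-I(-b)\ge c$. Since $b$ does not depend
on $N$, the lemma follows. \qed

\begin{proposition}\label{moment}
For large $N$ and all $\lambda\in[0,1]^{E_N}$,
\[
\EE\exp\Big(c\sum_e\lambda_ef_e\Big)\le\exp\Big(C\sum_e\lambda_e\Big).
\]
\end{proposition}
\pf Let $Y=\{e:\nu_e\ge c\}$. By Lemma \ref{active} and Gordan's theorem of the
alternative, there is a periodic motion $u$ with $A^*u\ge1$ outside $Y$. There are
finitely many possible sets $Y$, so we may assume that $|u|\le C$.

Extend $\lambda$ periodically, and let $\omega(x)=\max_e\lambda_ee^{-|x-x_e|/R}$ and
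$\omega_e=\omega(x_e)$. Then $\lambda_e\le\omega_e\le1$, and
$A^*(\omega u)_e=\omega_e((A^*u)_e+O(1/R))$. For $f\in\cP$ it follows that
\[
0=\langle f,A^*(\omega u)\rangle\ge
(1-C/R)\sum_{e\in E_N}\omega_ef_e-C\sum_{e\in Y}\omega_ef_e .
\]
Fix $R$ large. Then $\sum\lambda_ef_e\le C\sum\omega_e\nu_ef_e$, and also
$\sum\omega_e\le C\sum\lambda_e$. Apply \eqref{prod} with $\theta_e=\omega_e/2$. \qed

\medskip
\noindent{\it Proof of the upper bound in Theorem \ref{main}:}
We may assume that the convex set $\mathcal E=\{f\in\cP:f\ge g\}$ is nonempty. Let
$K=\max(1,C/c)$, with the constants of Proposition \ref{moment}. By the minimax
theorem,
\[
m:=\min_{f\in\mathcal E}\sum_e(f_e-K)^+
=\max_{\lambda\in[0,1]^{E_N}}\ \min_{f\in\mathcal E}\ \sum_e\lambda_e(f_e-K).
\]
Markov's inequality with the maximizing $\lambda$ gives $\PP(\mathcal E)\le e^{-cm}$.

Let $f$ attain $m$, and take $f'$ from Lemma \ref{trunc}. For a small constant $c_1$
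we have $f^\circ\ge c_1f'$, and so $f^\circ+c_1(f-f')\ge c_1g$. This field lies in
$\cP$ and differs from $f^\circ$ on at most $Cm$ edges. Hence $\cK(c_1g)\le Cm$. \qed

\section{A maximum principle and proof of Theorem \ref{cells}}\label{SeMP}
Let $v_N$ be the volume of the torus $\R^d/N\Gamma$, and write $\mathsf s_Q$ for the
support function of a convex set $Q$.

\begin{lemma}\label{abp}
Let $S\subset V_N$, and let $m_x>0$, $x\in S$, satisfy $\sum m_x<v_N$. There are
convex bodies $Q_x$ of volume $m_x$, and a set $F\subset E_N$ with
$|F|\le C(|S|+\sum m_x)$, such that for all $f\in\cP$,
\[
\sum_{x\in S}\sum_{y\sim x}f_{xy}\,\mathsf s_{Q_x}(n_{xy})\le Cf(F).
\]
If $S=\{x\}$ and $m_x\le cN^d$, then $Q_x$ is a ball.
\end{lemma}
\pf We find the $Q_x$ as in \cite{AHA}. Extend $S$ and weights $w\in\R^S$
periodically, and put
\[
\Phi(p)=\max_{x\in S}\big(w_x-\tfrac12|p-x|^2\big)^+,\qquad
Q_x=\{p:\Phi(p)=w_x-\tfrac12|p-x|^2\}.
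\]
The concave function $\sum m_xw_x-\int_{\R^d/N\Gamma}\Phi$ of $w$ has partial
derivatives $m_x-\vol Q_x$. It tends to $-\infty$ at infinity, because $m_x>0$ and
$\sum m_x<v_N$. At its maximum, $\vol Q_x=m_x$. If $S=\{x\}$, then $Q_x$ is the
intersection of a ball with a Voronoi cell of $x+N\Gamma$, which gives the last
assertion.

Let $q(y)=|y|^2/2$ and $v(y)=\sup_p\,(p\cdot y-q(p)-\Phi(p))$. Then $v$ is convex,
$v-q$ is $N\Gamma$-periodic, and $v=q$ on $\{\Phi=0\}$. For $x\in S$, the supremum
defining $v(x)$ is attained at every $p\in Q_x$. So $Q_x$ lies in the
subdifferential of $v$ at $x$.

Let $W\supset S$ be the set of vertices that lie in $\{\Phi>0\}$ or have a neighbor
there, and let $F$ be the set of edges meeting $W$. The set $\{\Phi>0\}$ is a union
of balls centered on $S$, and has volume $\sum m_x$ in the torus. Each vertex of $W$
is within distance $C$ either of $S$ or of a unit ball contained in $\{\Phi>0\}$.
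This gives the bound on $|F|$.

The operator $L_fu(x)=\sum_{y\sim x}f_{xy}(u(y)-u(x))/\ell_{xy}$ annihilates affine
functions. Hence $L_fv\ge0$ and $L_fq(x)=\frac12\sum_yf_{xy}\ell_{xy}$. For $x\in S$
we also have $L_fv(x)\ge\sum_yf_{xy}\mathsf s_{Q_x}(n_{xy})$. By symmetry
$L_f(v-q)$ sums to zero over $V_N$, and it vanishes outside $W$. Therefore
\[
\sum_SL_fv\le\sum_WL_fv=\sum_WL_fq\le Cf(F).
\]
\qed

\medskip
\noindent{\it Proof of Theorem \ref{cells}:}
(i) Minkowski's first inequality \cite{Sch} states that
\[
\sum_yf_{xy}\mathsf s_Q(n_{xy})\ge d\,a_x^{(d-1)/d}(\vol Q)^{1/d}.
\]
Let $M=\sum t_x$ and take $m_x=\epsilon t_x$ with $\epsilon M<v_N$. On the event in
question, Lemma \ref{abp} gives $\epsilon^{1/d}M\le Cf(F)$. Since $f(E_N)\le Cv_N$,
the choice $\epsilon=v_N/2M$ shows that the event is empty unless $M\le Cv_N$. So we
may take for $\epsilon$ any small constant. By Proposition \ref{moment}, the
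probability is at most $\exp(-c\epsilon^{1/d}M+C\epsilon M+C|S|)$, which proves (i).

(ii) Let $x$ be an endpoint of $e$, and take for $Q_x$ a ball of radius
$r\in[1,cN]$. By the balance at $x$, Lemma \ref{abp} gives $rf_e\le Cf(F)$ with
$|F|\le Cr^d$. The choice $r=cN$ shows that $f_e\le CN^{d-1}$. For large
$t\le CN^{d-1}$, take $r=(\epsilon t)^{1/(d-1)}$ with $\epsilon$ small in the bound
$\PP\{f_e\ge t\}\le\exp(-crt+Cr^d)$. \qed

\section{Planar networks}\label{SePlane}
From now on $d=2$.

\subsection{Homogeneous stress fields}
In this subsection $G$ has no line of contacts. Let $\Pi$ be the hyperbolic polygon
given by the cone $\cof\cC$. It is congruent to that of $\cC$, since $\cof$ is
conjugation by a rotation.

For each side of $\Pi$, choose linear coordinates $(\xi,\eta)$ of determinant one in
which the side consists of diagonal matrices and $\Pi\subset\{H_{12}\ge0\}$. Then
$s=\frac12\log(H_{11}/H_{22})$ is arc length. It orients all sides consistently, and
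we number them in this order. Let $H$ lie on the side, let $x=(\xi,\eta)$, and let
$x^\perp=(-\eta,\xi)$. The geodesic ray $H+b\,x^\perp\otimes x^\perp$, $b>0$, crosses
the side outwards exactly when $\xi\eta>0$. In that case we may assume $\xi,\eta>0$.
The angle $\psi\in(0,\pi)$ between the ray and the oriented side satisfies
$\tan^2(\psi/2)=H_{11}\xi^2/(H_{22}\eta^2)$, as one checks at $H=I$. At a vertex, the
angle of a given ray increases by $\alpha_i$ when we pass to the next side.

Let $p$ be a positive multiple of $Hx$. For $0<\kappa<2$ put $\mu=\kappa/(2-\kappa)$,
$\tau=\log(\eta/\xi)$ and $\chi=\log(p_1/p_2)+(\kappa-1)\tau$. Then
\begin{equation}\label{geo}
2s=\chi+(2-\kappa)\tau,\qquad \log\tan(\psi/2)+\mu s=\tfrac12(1+\mu)\chi .
\end{equation}

\begin{lemma}\label{mono}
\begin{enumerate}
\item[(i)] If a periodic sequence in $(0,\pi)$ satisfies
$\psi_{i+1}\ge\Theta_i(\psi_i)$ for all $i$, then $\mu$ is admissible.
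\item[(ii)] We have $1<\mu_*<\infty$. For $\mu=\mu_*$, the recursion \eqref{rec} has
a solution with $\prod_i\Theta_i'(\psi_i)=1$.
\end{enumerate}
\end{lemma}
\pf (i) The maps $\Theta_i$ are increasing. Iterate them starting from $0$. The
iterates stay below the given sequence and increase from one round to the next, so
they converge to a solution.

(ii) Large $\mu$ are admissible by (i), since $\alpha_i<\pi$. As $\Theta_i$ decreases
in $\mu$, (i) also shows that the admissible set is a half-line. For bounded $\mu$,
solutions stay in a compact subset of $(0,\pi)$, because $\Theta_i\ge\alpha_i$ and
$\Theta_i(\pi-)>\pi$. Hence $\mu_*$ is admissible.

Suppose that $\mu=1$ were admissible. Move $H$ around $\partial\Pi$, keeping
$e^s\tan(\psi/2)$ constant on each side. By \eqref{geo} with $\kappa=1$, the line
spanned by $p$ never changes. So the geodesics issuing from the ideal point
$p\otimes p$ would leave $\Pi$ at every boundary point. This is impossible, since one
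that passes through the interior must also enter. Thus $\mu_*>1$. If the product of
the derivatives were not $1$, the implicit function theorem would give a solution for
some $\mu<\mu_*$. \qed

\medskip
Set $\kappa_*=2\mu_*/(1+\mu_*)\in(1,2)$, so that $\beta=2/(2-\kappa_*)$. In polar
coordinates, a symmetric field $r^{\kappa-2}\sigma(\theta)$ is divergence-free away
from the origin when
\begin{equation}\label{ode}
\sigma_{\theta\theta}'+\kappa\sigma_{r\theta}=0,\qquad
\sigma_{r\theta}'+(\kappa-1)\sigma_{rr}=\sigma_{\theta\theta}.
\end{equation}

\begin{proposition}\label{hom}
\begin{enumerate}
\item[(i)] There is $\varphi\in C^2(\R^2\setminus\{0\})$, homogeneous of degree
$\kappa_*$, such that $\cof D^2\varphi$ takes its values in $\cC$, but not in a single
proper face of $\cC$.
\item[(ii)] If $\kappa<\kappa_*$, no nonzero $\cC$-valued measure on the circle solves
\eqref{ode}.
\end{enumerate}
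\end{proposition}
This describes $\kappa_*$ in a way that is invariant under reflections, so $\mu_*$
does not depend on the choice of cyclic order.

\medskip
\pf (i) Let $\kappa=\kappa_*$, and take $(\psi_i)$ from Lemma \ref{mono}(ii). Start
with a matrix $H$ at the first vertex and a vector $x$ with angle $\psi_1$. In the
coordinates of the current side, put $\varphi=a\xi^\kappa+b\eta^\kappa$, where
$a,b>0$ are chosen so that $D^2\varphi(x)=H$. For $p=\nabla\varphi$ the quantity
$\chi$ is constant. By \eqref{geo}, as $x$ turns counterclockwise, $D^2\varphi(x)$
runs along the side, and it reaches the end with angle $\Theta_i(\psi_i)-\alpha_i$.
The angle with the next side is $\psi_{i+1}\in(0,\pi)$, so we can continue from the
current $x$ and $H$. By Euler's identities, consecutive pieces join to a $C^2$
function.

After one round the point of $\Pi$ and the angle have returned. So $x$ has turned by
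a positive multiple of $\pi$, and $\varphi$ has been multiplied by some $\Lambda>0$.
The function $(\det D^2\varphi)^{\kappa/2}\varphi^{2-\kappa}$ is continuous and
homogeneous of degree zero, and it has been multiplied by $\Lambda^2$. On each piece
it is a constant multiple of $(\sin\psi)^{\kappa-2}$, because
$a\xi^\kappa=\varphi\sin^2(\psi/2)$ and $b\eta^\kappa=\varphi\cos^2(\psi/2)$. The
ratio of the final to the initial value of $\sin\psi$ on side $i$ is
$\Theta_i'(\psi_i)$. Hence $\Lambda=1$. Two rounds therefore define $\varphi$ on a
finite cover of the punctured plane, with Hessians that sweep out $\partial\Pi$. We
sum over the sheets.

(ii) Suppose that $\sigma$ is a solution with $\kappa<2$. On $\cC$ we have
$|\sigma|\le C\sigma_{\theta\theta}$. By the first equation,
$\sigma_{\theta\theta}$ has bounded variation and
$|\sigma_{\theta\theta}'|\le C\sigma_{\theta\theta}$. So $\sigma$ is bounded and
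uniformly positive definite. Integrating the second equation gives $\kappa>1$. The
function $\varphi=r^\kappa\sigma_{\theta\theta}/(\kappa(\kappa-1))$ is locally
$C^{1,1}$ away from $0$, and $\cof D^2\varphi=r^{\kappa-2}\sigma$.

For $x\ne0$ let $p=\nabla\varphi(x)$, and consider the geodesic
$\{H:Hx\parallel p\}$, oriented towards $x^\perp\otimes x^\perp$. It contains
$D^2\varphi(x)$ for almost every $x$. We claim that it always meets the interior of
$\Pi$. Otherwise, in suitable coordinates, $x=(1,0)$, $\partial_2\varphi(1,0)=0$ and
$\partial_1\partial_2\varphi\ge0$ almost everywhere. For $\xi\ge1$ we would then have
\[
0<\partial_2\varphi(1,1)\le\partial_2\varphi(\xi,1)
=\partial_2\varphi(\xi,1)-\partial_2\varphi(\xi,0)\le C\xi^{\kappa-2},
\]
which is false for large $\xi$.

So the point where this geodesic leaves $\Pi$ depends continuously on $x$. Suppose
that it lies on a given side. In the coordinates of that side
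$\partial_1\partial_2\varphi\ge0$, and therefore
\[
\chi=\log\big(\partial_1\varphi(1,e^\tau)/\partial_2\varphi(e^{-\tau},1)\big)
\]
is nondecreasing in $\tau$. By \eqref{geo}, the exit point moves strictly forward as
$x$ turns, and $e^{\mu s}\tan(\psi/2)$ does not decrease along a side. In a full turn
of $x$, the exit point goes around $\partial\Pi$ a positive number of times. The
angles at the beginnings of the sides satisfy the hypothesis of Lemma \ref{mono}(i).
Hence $\mu\ge\mu_*$, that is, $\kappa\ge\kappa_*$. \qed

\subsection{Proof of Theorem \ref{plane}}
\noindent{\it Proof of (i):} Theorem \ref{cells}(ii) bounds the probability by
$Ce^{-ct^2}$, and Proposition \ref{moment} bounds it by $e^{-ctL+CL}$. Together they
give the upper bound.

For the lower bound, take $\gamma_1$ parallel to the line. By adding finitely many
translates of its indicator, we get a $\gamma_1$-invariant self-stress $g\ge0$ that is
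supported along the line and is at least $1$ on it. The self-stress
$F=\sum_{j\in\Z}|j|T_{j\gamma_2}g$ satisfies $\Delta_2F=2g$ and $|\nabla_iF|\le C$.
Also $|F|\le Cr$ within distance $2r$ of the line. Let $\chi$ be a cutoff on scale
$r$, equal to $1$ on the $L$ edges and supported within distance $r$ of them. Lemma
\ref{loc} gives a self-stress $h=2\chi g+O(1/r)$ supported on $Cr(r+L)$ edges. For
$r,L\le cN$, the field $f^\circ+crh$ lies in $\cP$ and is at least $cr$ on the $L$
edges. Take $r=Ct$ and apply Theorem \ref{main}. \qed

\medskip
Part (ii) follows from Theorem \ref{main} and the next two lemmas. In both, $G$ has no
line of contacts, and constants may depend on $\kappa$ or $\epsilon$.

\begin{lemma}
If $1<\kappa<\kappa_*$, then $\cK(t1_e)\ge ct^{2/(2-\kappa)}$ for $t\ge C$.
\end{lemma}
\pf Call a symmetric matrix $\varepsilon$ \emph{expanding} if $\varepsilon:S>0$ for
all nonzero $S\in\cC$. By separation from the positive orthant, for such
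$\varepsilon$ there is a periodic motion $v$ with $A^*(\varepsilon x+v)>0$ on every
edge.

Let $0\le k\le\kappa$, and let $w$ be a smooth vector field on the circle. On the unit
circle, the symmetric gradient $\varepsilon_k(w)$ of $r^{1-k}w(\theta)$ has components
\[
\varepsilon_{rr}=(1-k)w_r,\qquad\varepsilon_{\theta\theta}=w_r+w_\theta',\qquad
2\varepsilon_{r\theta}=w_r'-kw_\theta .
\]
Some $w$ makes $\varepsilon_k(w)$ expanding at every point. Otherwise the
Hahn--Banach theorem would give a nonzero $\cC$-valued measure that annihilates all
$\varepsilon_k(w)$. This measure would solve \eqref{ode} with $k$ in place of
$\kappa$, contrary to Proposition \ref{hom}(ii).

These conditions are convex and open. By partitions of unity we can therefore choose
$w_k$, and then periodic motions $v_{k,\theta}$, smoothly in the parameters, so that
\[
A^*\big(\varepsilon_k(w_k)(\theta)\,x+v_{k,\theta}\big)\ge c .
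\]
For $k$ near $0$ we take for $w_k$ the unit radial field, and $v_{k,\theta}=0$.

Now let $k=k(\log r)$ increase smoothly from $0$ to $\kappa$, with $k=0$ for
$r\le R$, $k=\kappa$ for large $r$, and $|k'|+|k''|\le1/R$. Put
$\omega(r)=\exp(-\int_0^{\log r}k)$. For a vertex $x$ with polar coordinates
$(r,\theta)$, let
\[
u(x)=\omega(r)\big(r\,w_k(\theta)+v_{k,\theta}(x)\big).
\]
Then $u(x)=x$ for $|x|\le R$, and elsewhere
$(A^*u)_e\ge\omega(|x_e|)(c-O(1/R))$. Fix $R$ large, so that $A^*u>0$ on every edge.
At infinity $u=O(r^{1-\kappa})$ and $A^*u=O(r^{-\kappa})$. Test a self-stress $f\ge0$
against $u$, cut off between the radii $r$ and $2r$. For $e$ in a fixed set of
representatives of $E/\Gamma$ and $r\ge C$, this gives
\[
f_e\le Cr^{-\kappa}f(B_{3r}).
\]
Suppose that $f\in\cP$ agrees with $f^\circ$ outside $O$ and that $f_e\ge t\ge C$.
Then $O\ne\emptyset$, and $f(O)\le C|O|$ because $\sum f_e\ell_e$ is fixed. Taking
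$r=C|O|^{1/2}\le CN$ yields $t\le C|O|^{1-\kappa/2}$. \qed

\begin{lemma}
If $\epsilon>0$, $t\ge C$ and $t^{\beta+\epsilon}\le cN^2$, then
$\cK(t1_e)\le Ct^{\beta+\epsilon}$.
\end{lemma}
\pf Let $\gamma=2-\kappa_*=2/\beta$. Convolve the function of Proposition
\ref{hom}(i) with a compactly supported mollifier that is positive on $\{|x|\le2\}$,
and call the result $\bar\varphi$. Then $\cof D^2\bar\varphi$ lies in $\cC$
everywhere, and in the interior of $\cC$ for $|x|\le1$. With $\chi$ as in \eqref{cut}
and $L$ large, put
\[
\sigma=L^\gamma\cof D^2\big(\chi(x/L)\bar\varphi\big).
\]
This field is exact and vanishes for $|x|\ge2L$. With constants independent of $L$,
\[
\sigma-cL^\gamma\St(f^\circ)\in\cC\ \ (|x|\le1),\qquad
\sigma\in\cC\ \ (|x|\le L),\qquad|\sigma|\le C\ \ (|x|\ge L).
\]
So at each point $x_0$ there is a periodic self-stress $g(x_0)$ with
$\St(g(x_0))=\sigma(x_0)$ and $g(x_0)>-C$, and with $g(x_0)>cL^\gamma$ if
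$|x_0|\le1$. For $|x_0|\ge L$ we take $g_{\sigma(x_0)}$. Near $x_0$, the field
$g(x_0)+g_{\sigma(x)-\sigma(x_0)}$ has the same properties. A partition of unity gives
a smooth choice $g(x)$, which vanishes for $|x|\ge2L$.

Apply Lemma \ref{disc} on the scales $\rho_i=(4L)^i\rho_0$, with $\rho_0=\rho_0(L)$
large, and divide by a constant. We obtain self-stresses $H_i$, supported in
$B_{\rho_{i+1}}$, with
\[
H_i\ge q1_{B_{\rho_i}}-1_{B_{\rho_{i+1}}},\qquad q=cL^\gamma .
\]
By telescoping, $H=\sum_{i<n}q^{n-1-i}H_i$ is at least
$q^n1_{B_{\rho_0}}-1_{B_{\rho_n}}$. If $\rho_n\le cN$, then $f^\circ+cH\in\cP$, and so
$\cK(cq^n1_e)\le C\rho_n^2$ for $e\in B_{\rho_0}$. It remains to fix $L$ so large that
$2\log(4L)/\log q\le\beta+\epsilon$. \qed

\subsection{The maple leaf packing}
Let $a,b,c$ be unit vectors with sum zero. Label the triangular lattice by $\Z/7\Z$ so
that these steps add $1,2,4$, and delete the sites labelled $0$. Every lattice line
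meets a deleted site. The remaining triangles are connected through their edges, so
(A1) holds.

Averaging a periodic self-stress with its image under $x\mapsto-x$ preserves $\St$.
We may thus assume that the five forces between consecutive holes in direction $a$
are $x_a,y_a,z_a,y_a,x_a$, and similarly for $b$ and $c$. Balance at the site $1$
reads $x_a=y_b-z_b=y_c-x_c$, and the other equations are its cyclic permutations.
Hence
\[
y_a=x_a+x_b,\qquad z_a=x_a+x_b-x_c,
\]
and cyclically. The choice $x_a=x_b=x_c=1$ gives (A2). The forces are nonnegative
exactly when $x_a,x_b,x_c$ satisfy the triangle inequalities, and the forces in
direction $a$ add up to $5x_a+3x_b-x_c$. So $\cC$ is spanned by
$a\otimes a+4\,b\otimes b+2\,c\otimes c$ and its cyclic permutations.

This is an equilateral hyperbolic triangle with $\cosh s=5/4$. Thus $s=\log2$, and the
law of cosines gives $\tan^2(\alpha/2)=7/2$. For a regular polygon, \eqref{rec} is
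solvable exactly when the increasing map $\Theta_1$ has a fixed point. This happens
when $\sinh(\mu s/2)\ge\tan(\alpha/2)$. Therefore $\cosh(\mu_*\log2)=8$, and
\[
\beta=1+\log_2(8+3\sqrt7).
\]

\section{Concluding remark}
The unit cell may be large and irregular, but the constants depend on it. Periodicity
is essential in Lemma \ref{dens} and in the choice of $\nu$, and nothing is proved
here about infinite disordered packings. For $d\ge3$, Theorem \ref{main} reduces the
tail of a single force to the growth of $\cK(t1_e)$. We do not know whether this growth
has a well-defined exponent for every network.

\end{document}
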